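\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Higher times without semisimplicity.]{Semi-infinite variations of Hodge structures and KdV-type hierarchies without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Barannikov's KdV-type hierarchy from semisimple to arbitrary Frobenius manifolds. Away from a hypersurface, the semi-infinite variation of Hodge structures of an $n$-dimensional Frobenius manifold acquires $n$ independent higher times of every order, given by commuting bihamiltonian Lax flows. We classify all Lax flows above a sharp order, and we give necessary and sufficient conditions for the higher times to exist near a given point. The hypersurface cannot be removed. The strongest form of the extension, in which the times of each order form a frame, exists generically when the local factors of the tangent algebra have dimension at most three. It exists nowhere for the quintic threefold.
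\end{abstract}
\maketitle

\section{Introduction}

A Frobenius manifold $\cU$ of dimension $n$ is encoded by a family of subspaces $\cL(x)$, its semi-infinite variation of Hodge structures ($\frac{\infty}{2}$-VHS). For semisimple $\cU$, Barannikov \cite{B} constructed a bihamiltonian hierarchy of commuting Lax flows which extends this family along higher times $x^{\alpha,r}$, with $\frac{\partial}{\partial x^{\alpha,r}}\cL\subseteq\hbar^{-r}\cL$. With Gromov--Witten theory in mind, he asked how to treat the non-semisimple case (\cite{B}, \S 6). We answer this question. Throughout, $m$ denotes the largest dimension of a local factor of the algebra $T_x\cU$ at a generic point, so that $m=1$ in \cite{B}.

The main result is that \emph{for every Frobenius manifold, near every point outside a hypersurface, the $\frac{\infty}{2}$-VHS extends along $n$ independent commuting Lax flows of each order $r$} (corollary \ref{main}). The flows are bihamiltonian (proposition \ref{ham}). They come from a dressing transformation, and every Lax flow does so up to a flow of order at most $2m-1$. This bound is sharp for every $m$ (propositions \ref{max} and \ref{sharp}). The extension also exists at the generic point of the even quantum cohomology of any smooth projective variety, with no convergence assumption (corollary \ref{gw}).

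In section \ref{sobs} we show that this result cannot be strengthened in two natural directions. First, the hypersurface is necessary: if $m=1$, the extension exists exactly at the semisimple points. Second, one can ask that the $n$ times of each order be independent at each point, as they are in \cite{B}. We prove that this is possible if and only if the Lax operators can be brought to constant coefficients without poles in $\hbar$. The condition holds on a dense open set whenever $m\leq3$. It fails at every point for the quintic threefold, where $m=4$.

The closest earlier result without semisimplicity that we know is Dubrovin's analogue of the Darboux--Egoroff system (\cite{D}, remark 3.8 and theorem 3.1). It assumes an $n$-dimensional commutative group of symmetries of the multiplication. The non-semisimple hierarchies of hydrodynamic type, as in \cite{LPG}, are different objects, with $\cU$ as target space. Dressing goes back to \cite{DS} and the references there, and it is developed for other Heisenberg subalgebras, under regularity assumptions, in \cite{GHM}, \cite{BF}.

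In one variable, formal diagonalization with a nilpotent leading term is due to Turrittin \cite{T}; see also \cite{BM}, \cite{S}. We need it for several commuting operators, on one domain for all coefficients, and with a sharp bound on the poles. Our proof uses the classical splitting lemma (\cite{W}; compare \cite{HYZZ} for quantum connections), cyclic vectors as in \cite{De}, and saturation of lattices in the manner of \cite{GL}. The flows are integrated by the usual factorization method \cite{SW}.

\subsection{Notation.}

We put $K=\C((\hbar))$ and $z=\hbar^{1/N}$, where $N$ is enlarged when necessary. For a Laurent series $X$ in $z$, $\ord X$ is the order of its pole measured in $\hbar$, so that $\ord\hbar^{-a}=a$. We call $X$ \emph{integral} if $\ord X\leq0$, and then $\overline X$ is its \emph{reduction} modulo $z$. The coefficient of $\hbar^k$ is $X_{(k)}$, and $X=X_{<0}+X_{\geq0}$ is the splitting into the polar and integral parts. For a field $F$, a \emph{lattice} in $F((z))^k$ is the $F[[z]]$-span of a basis. Domains are connected and open. For a domain $U$ we put $E(U)=Mat(n,\cO(U))[[\hbar]]$.

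\section{Lax operators and higher times.}

Let $(C_{\alpha\beta}^\gamma,\eta,e)$ be a holomorphic Frobenius structure on a domain $\cU\subset\C^n$, written in flat coordinates. No Euler field is assumed. Let $C_\alpha$ be the operator of multiplication by $\partial_\alpha=\partial/\partial x^\alpha$. The operators
\[
L_\alpha=\partial_\alpha-\hbar^{-1}C_\alpha(x),\qquad\alpha=1,\dots,n,
\]
commute. Let $\Psi$ be their fundamental solution, and let $H_+\subset L^2(S^1,\C^n)$ be the Hardy space. Up to the sign of $\hbar$, the $\frac\infty2$-VHS of \cite{B} is $\cL(x)=\Psi^{-1}H_+$.

Put $x^{\alpha,1}=x^\alpha$ and let $t=(x^{\alpha,r})_{r\geq2}$ be formal variables. Following \cite{B}, \S3, an \emph{extension} over a domain $U\subset\cU$ is a set of commuting operators
\begin{equation}\label{ext}
L_{\alpha,r}=\frac{\partial}{\partial x^{\alpha,r}}-A_{\alpha,r},\qquad A_{\alpha,r}=\sum_{j=1}^r\hbar^{-j}A_{j,(\alpha,r)},\qquad r\geq1,
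\end{equation}
with $A_{j,(\alpha,r)}\in Mat(n,\cO(U)[[t]])$ and $L_{\alpha,1}|_{t=0}=L_\alpha$. Their fundamental solution gives a family $\cL(x,t)$ with $\frac{\partial}{\partial x^{\alpha,r}}\cL\subseteq\hbar^{-r}\cL$.

One can always take $A_{\alpha,r}=0$ for $r\geq2$, so some independence must be required. The \emph{symbol} of $x^{\alpha,r}$ is the matrix function $A_{r,(\alpha,r)}|_{t=0}$. We call an extension
\begin{itemize}
\item \emph{complete} if for each $r$ the $n$ symbols are linearly independent over $\C$;
\item \emph{nondegenerate at $x_0$} if for each $r$ their values at $x_0$ are linearly independent.
\end{itemize}
The second property implies the first. The extension in \cite{B} has both, since its symbols are the multiplications by the primitive idempotents.

A \emph{resolvent} on $U$ is an element of $E(U)[\hbar^{-1}]$ commuting with all $L_\alpha$. The resolvents form a $K$-algebra $R(U)$, and we put $R_0(U)=R(U)\cap E(U)$. We write $b^*(\hbar)$ for the $\eta$-adjoint of $b(-\hbar)$.

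\begin{lemma}\label{res}
(a) A resolvent is determined by its value at one point, and its characteristic polynomial does not depend on $x$. The algebra $R(U)$ is stable under $*$.

(b) If $b\in R_0(U)$, then $\overline b$ is the multiplication by a vector field.

(c) If $\fa\subset R(U)$ is a $K$-subspace, then $\fa\cap E(U)$ is a free $\C[[\hbar]]$-module of rank $\dim_K\fa$. The reductions of the elements of a basis are linearly independent over $\C$.
\end{lemma}

\begin{proof}
Part (a) follows from the equations $\partial_\alpha b=\hbar^{-1}[C_\alpha,b]$ and $C_\alpha^*=C_\alpha$. If $b$ is integral, the same equations show that $\overline b$ commutes with all multiplications. Hence $\overline b(w)=w\circ\overline b(e)$, which is (b). By (a), the module $\fa\cap E(U)$ embeds in $Mat(n,\C[[\hbar]])$, so it is free, and it spans $\fa$. If a constant combination of basis elements has zero reduction, then it lies in $\hbar(\fa\cap E(U))$, so it is trivial.
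\end{proof}

\section{Dressing transformations.}

Let $B$ be a ring with commuting derivations $\partial_\alpha$. A \emph{system} of rank $k$ over $B$ is a set of commuting operators $D_\alpha=\partial_\alpha-A_\alpha$ with $A_\alpha\in Mat(k,B((z)))$. For any system the form $\sum\tr A_\alpha\,dx^\alpha$ is closed. We begin with two classical lemmas.

\begin{lemma}\label{split}
Suppose that $s>0$ and that $\hbar^sA_1$ is integral with block diagonal reduction $\Gamma=\diag(\Gamma',\Gamma'')$. Suppose that the resultant of the characteristic polynomials of $\Gamma'$ and $\Gamma''$ is invertible in $B$. Then conjugation by an element of $Id+z\,Mat(k,B[[z]])$ makes all $D_\alpha$ block diagonal.
\end{lemma}

\begin{proof}
The map $\ad\Gamma$ is invertible on off-diagonal matrices. Conjugation by $Id+z^jS$ adds $[\Gamma,S]$ to the coefficient of $z^j$ in $\hbar^sA_1$ and does not change the lower coefficients. So we can make $A_1$ block diagonal, one order at a time. The off-diagonal part $X$ of any $A_\alpha$ then satisfies $\partial_1X=[A_1,X]$. If $X\neq0$, its leading coefficient commutes with $\Gamma$, which is impossible.
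\end{proof}

\begin{lemma}\label{cyc}
Let $D=\partial-A$ act on $F((z))^k$, where $F$ is a differential field. Suppose that $v,Dv,\dots,D^{k-1}v$ is a basis. Write $D^kv=\sum_{j=1}^ka_jD^{k-j}v$ and put $s=\max(0,\max_j\ord(a_j)/j)$. Then the lattice with basis $(\hbar^sD)^jv$, $0\leq j<k$, is stable under $\hbar^sD$. If $s>0$, then for every $\hbar^sD$-stable lattice $M$ the induced $F$-linear operator on $M/zM$ is not nilpotent.
\end{lemma}

\begin{proof}
We have $(\hbar^sD)^kv=\sum_j\hbar^{sj}a_j(\hbar^sD)^{k-j}v$, with integral coefficients. If $s>0$, one of them has nonzero reduction, so the induced companion matrix is not nilpotent. Nilpotency on $M/zM$ means that $(\hbar^sD)^j\to0$ in the $z$-adic topology, and this does not depend on $M$.
\end{proof}

In characteristic zero such a cyclic vector $v$ exists whenever $\partial\neq0$ (\cite{De}, II.1.3).

\begin{proposition}\label{dress}
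There is a holomorphic function $f\not\equiv0$ on $\cU$ with the following property. For every simply connected domain $U\subset\{f\neq0\}$ and $x_0\in U$ there exists $T\in GL(n,\cO(U)((z)))$ such that, for all $\alpha$,
\begin{equation}\label{normal}
T^{-1}L_\alpha T=\partial_\alpha-\partial_\alpha\Lambda,\qquad\ord T\leq m-1,\qquad\ord T^{-1}\leq0.
\end{equation}
Here $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$, with $\lambda_i\in z^{-1}\cO(U)[z^{-1}]$ and $\lambda_i(x_0)=0$.
\end{proposition}

\begin{proof}
Let $B_0\subset\cO(\cU)$ be the $\C$-algebra generated by the $x^\alpha$, the $C_{\alpha\beta}^\gamma$ and all their derivatives. Inside an algebraic closure of its fraction field, consider rings $B=B_0[1/f][\theta]$, where the minimal polynomial of $\theta$ has coefficients and invertible discriminant in $B_0[1/f]$. These rings are stable under the $\partial_\alpha$. By the primitive element theorem, any finite subset of the closure lies in one of them. If $U\subset\{f\neq0\}$ is simply connected, a branch of $\theta$ defines a homomorphism $B\to\cO(U)$ commuting with the $\partial_\alpha$. We shall enlarge $B$ finitely many times, and the final $B$ determines $f$.

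\emph{Step 1.} Apply lemma \ref{split} with $s=N=1$ as long as some $C_\alpha$ has two different eigenvalues on some block. We obtain $T_1\in GL(n,B[[\hbar]])$ which splits $\{L_\alpha\}$ into a direct sum of systems with poles of order at most $1$. Modulo $\hbar$ the summands are the local factors of $T_x\cU$, at every $x$ with $f(x)\neq0$. So their ranks are at most $m$. We call them the \emph{local blocks}.

\emph{Step 2.} We claim that after enlarging $B$ and $N$ every system over $B$ is conjugate to a direct sum of systems $\partial_\alpha-\omega_\alpha Id-G_\alpha$, with $\sum\omega_\alpha dx^\alpha$ closed and $G_\alpha$ integral. We use induction on the rank $k$. Subtracting a closed scalar form, we may assume that $\tr A_\alpha=0$.

Let $F$ be the fraction field of $B$. Let $s_\alpha$ be the number given by lemma \ref{cyc} for $D_\alpha$, and put $s=\max s_\alpha$. Each $\hbar^sD_\alpha$ preserves some lattice. Hence there is a $c$ such that all its powers map $M=F[[z]]^k$ into $z^{-c}M$. Since these operators commute, all monomials in them map $M$ into $z^{-nc}M$. The $F[[z]]$-span of the images is therefore a lattice $M'\supset M$ stable under every $\hbar^sD_\alpha$.

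Deleting the positive powers of $z$ from a basis of $M'$ gives another basis, whose matrix $S$ has only finitely many coefficients. Enlarge $B$ so that $S\in GL(k,B((z)))$. In this basis the matrices $A'_\alpha$ of the system have order at most $s$, and $\tr A'_\alpha=-\partial_\alpha\log\det S$ is integral. If $s=0$ we are done. If $s>0$, the reduction of some $\hbar^sA'_\alpha$ is traceless and, by lemma \ref{cyc}, not nilpotent. It then has two different eigenvalues. Lemma \ref{split} splits the system, and the claim follows by induction.

\emph{Step 3.} Apply step 2 to a local block of rank $k$, move the integral part of $\omega_\alpha$ into $G_\alpha$, and pass to $\cO(U)$. The closed forms become exact. The commuting operators $\partial_\alpha-G_\alpha$ have an invertible fundamental solution over $\cO(U)[[z]]$, because modulo each power of $z$ they form a holomorphic flat connection. So some $T_2\in GL(k,\cO(U)((z)))$ brings the block to the form $\nabla=d-\diag(d\lambda_1,\dots,d\lambda_k)$, with $\lambda_i$ as in the statement.

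\emph{Step 4.} It remains to arrange that $P=T_2^{-1}$ is integral and $\ord T_2\leq k-1$. Let $\rho_i$ be the standard basis, and let $\pi_\mu$ be the coordinate projection onto the span of the $\rho_i$ with $\lambda_i=\mu$. Apply all $\pi_\mu$ to the columns of all Taylor coefficients of $P$ at $x_0$. The resulting vectors have bounded order, and they span over $\C[[z]]$ a lattice $W=\bigoplus\pi_\mu W$ in $\C((z))^k$. Multiplying $T_2$ on the right by a constant matrix commuting with the $\pi_\mu$, we may assume that $W=\C[[z]]^k$. Then $P$ is integral, and
\begin{equation}\label{gen}
\text{no proper $\{\pi_\mu\}$-stable subspace of $\C^k$ contains the columns of $\overline P$.}
\end{equation}

Now let $F$ be the fraction field of $\cO(U)$. The lattice $M=PF[[z]]^k$ is stable under $\hbar\nabla$. Choose a basis $w_i$ of $F[[z]]^k$ such that the $\hbar^{a_i}w_i$ form a basis of $M$, with $a_1\leq\dots\leq a_k$. Then $a_1=0$ and $a_k=\ord T_2$. It suffices to prove that $a_{l+1}\leq a_l+1$ for all $l$.

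Suppose that $a_{l+1}>a_l+1$, and let $S$ be the $F[[z]]$-span of $w_1,\dots,w_l$. For $j\leq l$ we have $\hbar^{1+a_j}\nabla_\alpha w_j\in M$. Hence the components of $\nabla_\alpha w_j$ along $w_{l+1},\dots,w_k$ are divisible by $z$, that is,
\[
\nabla_\alpha S\subset S[z^{-1}]+zF[[z]]^k.
\]
After renumbering the $\rho_i$, the direct summand $S$ has a basis $\rho_j+\sum_{i>l}X_{ij}\rho_i$, $j\leq l$, with $X_{ij}$ integral. The inclusion then reads
\[
dX_{ij}-X_{ij}\,d(\lambda_i-\lambda_j)\equiv0\pmod z.
\]
If $\lambda_i\neq\lambda_j$, then $d(\lambda_i-\lambda_j)$ has a pole, so $\overline X_{ij}=0$. If $\lambda_i=\lambda_j$, then $\overline X_{ij}$ is constant. Thus $S/zS$ is spanned by a proper subspace of $\C^k$ stable under all $\pi_\mu$. It contains the columns of $\overline P$, since $a_{l+1}>0$. This contradicts (\ref{gen}).

We take for $T$ the product of $T_1$ and the direct sum of the matrices $T_2$.
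\end{proof}

We call a simply connected domain $U\subset\{f\neq0\}$ \emph{good}. Since the $L_\alpha$ contain only integer powers of $\hbar$, we have the following principle. If a series in $z$ commutes with the $L_\alpha$, then so does the sum of its terms with integer powers of $\hbar$.

\begin{proposition}\label{torus}
Let $U$ be good and let $\fz$ be the centralizer of $\Lambda$ in $Mat(n,\C((z)))$. Then $R(U)\otimes_K\C((z))=T\fz T^{-1}$. The algebra $R(U)$ contains a commutative semisimple $*$-stable subalgebra $\fa$ of dimension $n$ over $K$.
\end{proposition}

\begin{proof}
By the principle above, $R(U)\otimes_K\C((z))$ consists of all series in $z$ commuting with the $L_\alpha$. The series $TXT^{-1}$ has this property if and only if $dX_{ij}=X_{ij}\,d(\lambda_i-\lambda_j)$. For $\lambda_i=\lambda_j$ this says that $X_{ij}$ is constant. For $\lambda_i\neq\lambda_j$ comparison of orders gives $X_{ij}=0$. This proves the first claim.

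The algebra $\fz$ contains the diagonal matrices, so the discriminant of the characteristic polynomial is a nonzero polynomial function on it. The self-adjoint resolvents form a vector space $R^+$ over the infinite field $\C((\hbar^2))$, and $R(U)=R^+\oplus\hbar R^+$. Hence $R^+$ is Zariski dense in $T\fz T^{-1}$ and contains an element $b$ with $n$ distinct eigenvalues. We take $\fa=K[b]$.
\end{proof}

If the $\lambda_i$ are distinct, then $\fa=R(U)$. In particular for $m=1$ we get $R(U)=T_1\,Diag((\hbar))\,T_1^{-1}$, which is the algebra used in \cite{B}. In general the centre of $T\fz T^{-1}$ is spanned by sums of the projectors obtained in step 2. So central resolvents are local: their coefficients are algebraic functions of $x$, the structure constants and their derivatives. The other resolvents may involve the integrations of step 3.

\section{Lax equations.}

We call $A\in E(U)[\hbar^{-1}]$ a \emph{Lax generator} if $\ord[L_\alpha,A]\leq1$ for all $\alpha$. This is the condition under which the equations
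\begin{equation}\label{lax}
\frac{\partial L_\alpha}{\partial t}=[A_{<0},L_\alpha]
\end{equation}
preserve the form of the $L_\alpha$. Every resolvent $A$ is a Lax generator, and for it (\ref{lax}) reads
\begin{equation}\label{flow}
\frac{\partial C_\alpha}{\partial t}=[C_\alpha,A_{(0)}]=\partial_\alpha A_{(-1)}.
\end{equation}

\subsection{Commuting flows and higher times.}

\begin{proposition}\label{factor}
Let $U$ be any domain and let $b_1,\dots,b_n\in R_0(U)$ commute. There exist an extension over $U$ and a series $g_+\in E(U)[[t]]$ with $g_+|_{t=0}=Id$ such that
\[
L_{\alpha,1}=g_+L_\alpha g_+^{-1},\qquad A_{\alpha,r}=(\hbar^{-r}g_+b_\alpha g_+^{-1})_{<0}\quad(r\geq2).
\]
In particular, the symbol of $x^{\alpha,r}$ is $\overline b_\alpha$ for $r\geq2$.
\end{proposition}

\begin{proof}
The series $g=\exp\big(\sum_{\alpha,\,r\geq2}x^{\alpha,r}\hbar^{-r}b_\alpha\big)$ commutes with the $L_\alpha$. By induction on the degree in $t$ there are unique series $g_\pm$, equal to $Id$ at $t=0$, such that $g_-=g_+g$, the series $g_+$ is integral, and $g_--Id$ contains only negative powers of $\hbar$. Put
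\[
L_{\alpha,1}=g_-L_\alpha g_-^{-1},\qquad L_{\alpha,r}=g_-\circ\frac{\partial}{\partial x^{\alpha,r}}\circ g_-^{-1}\quad(r\geq2).
\]
These operators commute, and their coefficients $A_{\alpha,r}$ contain only negative powers of $\hbar$. Substituting $g_-=g_+g$ gives $L_{\alpha,1}=g_+L_\alpha g_+^{-1}$, so $\ord A_{\alpha,1}\leq1$. For $r\geq2$ it gives
\[
A_{\alpha,r}=\frac{\partial g_+}{\partial x^{\alpha,r}}g_+^{-1}+\hbar^{-r}g_+b_\alpha g_+^{-1}.
\]
It remains to take polar parts.
\end{proof}

The series $\hbar^{-r}g_+b_\alpha g_+^{-1}$ are resolvents of the evolved operators, and $g_+T$ dresses these operators if $T$ dresses the $L_\alpha$. So the relations $[L_{\alpha,r},L_{\beta,1}]=0$ are Lax equations (\ref{lax}), and the remaining relations say that these flows commute.

\begin{corollary}\label{main}
Every Frobenius manifold has a complete extension over every good domain. For all $t$ the family $x\mapsto\cL(x,t)$ is of Calabi--Yau type, that is, the matrices $C_\alpha(x,t)$ applied to some vector give a basis. The times with odd $r$ preserve the pairing. For semisimple $\cU$ the hierarchy is that of \cite{B}.
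\end{corollary}

\begin{proof}
Take $\fa$ from proposition \ref{torus} and a basis $b_\alpha$ of $\fa\cap E(U)$. By lemma \ref{res}(b), replacing $b_\alpha$ by $(b_\alpha+b_\alpha^*)/2$ does not change its reduction, so we may assume that $b_\alpha^*=b_\alpha$. The extension of proposition \ref{factor} is complete by lemma \ref{res}(c). We have $C_\alpha(x,t)=\overline g_+C_\alpha\overline g_+^{\,-1}$, so $\overline g_+e$ is the required vector. If the even times vanish, then $g^*=g^{-1}$, and uniqueness of the factorization gives $g_\pm^*=g_\pm^{-1}$. The last claim follows from the description of $R(U)$ for $m=1$.
\end{proof}

Let $X$ be a smooth projective variety and let $\Phi(x)\in\mathcal N[[x]]$ be the genus zero potential of its even cohomology. Here $\mathcal N$ is the Novikov ring over $\C$, with curve classes taken modulo torsion. Let $\Bbbk$ be an algebraic closure of the fraction field of $\mathcal N[[y]]$. The potential $\Phi(y+x)\in\Bbbk[[x]]$ describes quantum cohomology at its generic point.

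\begin{corollary}\label{gw}
This formal Frobenius manifold over $\Bbbk$ has a complete extension.
\end{corollary}

\begin{proof}
Steps 1 and 2 of proposition \ref{dress} are algebraic and apply to $B_0\subset\mathcal N[[x]]$. The series $f(y+x)$ is invertible in $\Bbbk[[x]]$, so Hensel's lemma gives a homomorphism $B\to\Bbbk[[x]]$ commuting with the $\partial_\alpha$. The remaining arguments use only that $\cO(U)$ is a ring of power series in which closed forms are exact and flat connections are trivial. They hold with $\C$ and $\cO(U)$ replaced by $\Bbbk$ and $\Bbbk[[x]]$.
\end{proof}

\subsection{Classification of flows.}

For $m=1$ the next statement is the maximality result of \cite{B}, \S5.

\begin{proposition}\label{max}
For every Lax generator $A$ on a good domain $U$ there exists $b\in R(U)$ with $\ord(A-b)\leq2m-1$.
\end{proposition}

\begin{proof}
Put $X=T^{-1}AT$. By (\ref{normal}), the forms $dX_{ij}-X_{ij}\,d(\lambda_i-\lambda_j)$ have order at most $m$. If $\lambda_i\neq\lambda_j$, this implies $\ord X_{ij}<m$. If $\lambda_i=\lambda_j$, it implies $\ord(X_{ij}-X_{ij}(x_0))\leq m$. So $\ord(X-Z)\leq m$ for some $Z\in\fz$. Using (\ref{normal}) again, we get $\ord(A-TZT^{-1})\leq2m-1$. We take for $b$ the sum of the terms of $TZT^{-1}$ with integer powers of $\hbar$.
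\end{proof}

\begin{proposition}\label{sharp}
For every $m$ the bound $2m-1$ is attained on the constant Frobenius manifold $\C[p]/(p^m)$.
\end{proposition}

\begin{proof}
For $m=1$ take $A=\hbar^{-1}x$. Let $m\geq2$, let $x^0,\dots,x^{m-1}$ be the coordinates dual to $1,p,\dots,p^{m-1}$, and let $J$ be the multiplication by $p$. Then $C_k=J^k$. A resolvent is the conjugate of a constant series by $\exp(\hbar^{-1}\sum_{k\geq1}x^kJ^k)$, so its coefficients are polynomials in $x$.

Let $C'_k$ be the contribution of lines to the big quantum multiplication by $p^k$ on $\mathbb P^{m-1}$ (see \cite{KM}). Its entries lie in $V=e^{x^1}\C[x^2,\dots,x^{m-1}]$, and on the $x^1$-axis $C_1'p^{m-1}=e^{x^1}\cdot1$. Flatness of the quantum connection gives $[L_k,C'_l]=[L_l,C'_k]$. On $Mat(m,V)[\hbar^{-1}]$ the operator $\ad L_1=1-\hbar^{-1}\ad J$ is invertible. Put
\[
A=\hbar^{-1}(\ad L_1)^{-1}C_1'=\sum_{j\geq0}\hbar^{-j-1}(\ad J)^jC'_1.
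\]
Then $[L_k,A]=\hbar^{-1}C_k'$, so $A$ is a Lax generator. Its coefficient at $\hbar^{1-2m}$ is $\pm\binom{2m-2}{m-1}J^{m-1}C_1'J^{m-1}$. This is a nonzero matrix with entries in $V$, so it is not a polynomial. Hence $\ord(A-b)\geq2m-1$ for every resolvent $b$.
\end{proof}

It follows that the bound $m-1$ in (\ref{normal}) is also sharp.

\subsection{Integrals of motion and bihamiltonian structure.}

After enlarging $N$ and multiplying $T$ by an invertible element of $\fz$, we may assume that $T^{-1}\fa T$ is diagonal. The bounds in (\ref{normal}) are not needed here. As in \cite{B}, the elements of $\fa$ then have the form $\varphi(b)=TbT^{-1}$ with constant $b\in Diag((z))$.

Consider pairs $(C,T)$, where $C(s)$ is a smooth matrix function on a circle and $T\in GL(n,C^\infty(S^1)((z)))$. Define $h$ and $H_b$ by
\[
T^{-1}(\partial_s-\hbar^{-1}C)T=\partial_s+h,\qquad H_b(C,T)=\oint\tr(bh)_{(-1)}\,ds.
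\]
We call the pair \emph{dressed} if $h$ is diagonal. The restriction of our hierarchy to a closed curve in $U$ is a family of dressed pairs, evolving by (\ref{flow}) with $A=\varphi(b)$.

Define the gradient of a functional by $\delta F=\oint\tr(\nabla F\,\delta C)\,ds$. The two compatible Poisson brackets used in \cite{B} are the Lie--Poisson bracket of the loop algebra and its standard cocycle:
\[
\{F,G\}_0=\oint\tr\big(C[\nabla F,\nabla G]\big)\,ds,\qquad\{F,G\}_1=-\oint\tr\big(\nabla F\,\partial_s\nabla G\big)\,ds.
\]

\begin{proposition}\label{ham}
At a dressed pair, for arbitrary variations $\delta C$ and $\delta T$,
\[
\delta H_b=-\oint\tr\big(\varphi(b)_{(0)}\,\delta C\big)\,ds.
\]
Thus $H_b$ is stationary in $T$ and has the well defined gradient $-\varphi(b)_{(0)}$. Along the flow of $\varphi(b)$, every functional $F(C)$ satisfies
\[
\frac{\partial F}{\partial t}=\{F,H_b\}_0=\{F,H_{\hbar b}\}_1.
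\]
The functionals $H_b$ are in involution for both brackets, and they are integrals of all the flows.
\end{proposition}

\begin{proof}
With $Y=T^{-1}\delta T$ we have $\delta h=-\hbar^{-1}T^{-1}\delta C\,T+\partial_sY+[h,Y]$. Since $b$ is constant and commutes with $h$, the last two terms do not contribute to $\oint\tr(b\,\delta h)\,ds$. This gives the first formula, and also $\nabla H_{\hbar b}=-\varphi(b)_{(-1)}$. The two Hamiltonian forms are now the two expressions in (\ref{flow}).

Put $I(j,k)=\oint\tr(\varphi(a)_{(j)}\,\partial_s\varphi(b)_{(k)})\,ds$. The relations $\partial_s\varphi_{(k)}=[C,\varphi_{(k+1)}]$ and integration by parts give $I(j,k)=I(j-1,k+1)$. Since $\varphi(a)_{(j)}=0$ for $j\ll0$, all $I(j,k)$ vanish. Finally, $\{H_a,H_b\}_1=-I(0,0)$ and $\partial H_a/\partial t=\{H_a,H_b\}_0=-I(0,-1)$.
\end{proof}

When $C(s)$ has distinct eigenvalues, one can substitute a dressing $T=T(C)$ for all nearby loops, and $H_b$ becomes the Hamiltonian of \cite{B}. In general nearby loops have no nearby dressing. This is why we keep $T$ as an auxiliary variable.

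\section{Obstructions.}\label{sobs}

We now show that the construction of proposition \ref{factor} produces an extension whenever one exists. The domain $U$ may meet the hypersurface $f=0$. We use Greenberg's theorem \cite{Gr}: a finite system of polynomial equations over $\C[[\hbar]]$ which is solvable modulo every power of $\hbar$ is solvable in $\C[[\hbar]]$.

\begin{proposition}\label{crit}
Let $U\subset\cU$ be any domain and let $x_0\in U$.

(a) A complete extension over $U$ exists if and only if $R(U)$ contains $n$ commuting elements which are linearly independent over $K$.

(b) An extension over $U$ nondegenerate at $x_0$ exists if and only if $R_0(U)$ contains $n$ commuting elements whose reductions are linearly independent at $x_0$.
\end{proposition}

\begin{proof}
Sufficiency follows from proposition \ref{factor} and lemma \ref{res}(c).

For necessity write $E=E(U)$. Let $Z_r$ be the space of $X\in E$ with $[L_\beta,X]\in\hbar^{r-1}E$ for all $\beta$. Given an extension, put $X_{\alpha,r}=\hbar^rA_{\alpha,r}|_{t=0}$. The relations $[L_{\beta,1},L_{\alpha,r}]=0$ and $[L_{\alpha,r},L_{\beta,r}]=0$ imply
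\begin{equation}\label{approx}
X_{\alpha,r}\in Z_r,\qquad[X_{\alpha,r},X_{\beta,r}]\in\hbar^rE.
\end{equation}

Fix a good domain $U'\subset U$. Apply proposition \ref{max} to $\hbar^{-r}X$, where $X\in Z_r$. It shows that for $r\geq k+2m-1$ the image of $Z_r$ in $E/\hbar^kE$ embeds, by restriction, in the finite-dimensional space $R_0(U')/\hbar^kR_0(U')$. These images decrease with $r$, so they stabilize to a space $Z^{(k)}$. The maps $Z^{(k+1)}\to Z^{(k)}$ are surjective, and the inverse limit is $R_0(U)$. Therefore, for fixed $k$ and large $r$, every element of $Z_r$ is congruent modulo $\hbar^k$ to an element of $R_0(U)$.

By (\ref{approx}) we obtain, for each $k\geq1$, a set of $n$ elements of $R_0(U)$ which commute modulo $\hbar^kR_0(U)$ and whose reductions are the symbols of some order. Write them in a basis of the free module $R_0(U)$. Commutativity is a finite system of polynomial equations in the coordinates.

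In case (a), independence of the reductions means that one of the $n\times n$ minors of the coordinate matrix is invertible. Choose a minor $\Delta$ which is invertible for infinitely many $k$. In case (b), let $\Delta$ be the determinant of the vectors obtained by applying the $n$ elements to $e$ at $x_0$. By lemma \ref{res}(b), it is invertible exactly when the reductions are independent at $x_0$. In both cases add an unknown $y$ and the equation $y\Delta=1$. Greenberg's theorem gives the required resolvents.
\end{proof}

\begin{corollary}
Let $\cU$ be generically semisimple. A complete extension exists near $x_0$ if and only if $T_{x_0}\cU$ is semisimple.
\end{corollary}

\begin{proof}
At semisimple points the extension is constructed in \cite{B}. Conversely, suppose that it exists over $U\ni x_0$, and let $U'\subset U$ be good. Then $\dim R(U)\geq n=\dim R(U')$, so the restriction $R(U)\to R(U')$ is an isomorphism. The $n$ primitive idempotents of $R(U')$ are integral and have trace $1$. By analytic continuation the same holds on $U$. By lemma \ref{res}(b), their reductions give $n$ nonzero orthogonal idempotents of $T_{x_0}\cU$.
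\end{proof}

For example, the Frobenius manifold $A_2$ has no complete extension near its origin. So the hypersurface in corollary \ref{main} cannot be removed.

\subsection{Nondegenerate extensions.}

\begin{proposition}\label{const}
An extension nondegenerate at $x_0$ exists near $x_0$ if and only if there are local coordinates $u^i$, a local gauge transformation $T\in GL(n,\cO[[\hbar]])$ and constant matrices $B_i\in Mat(n,\C[[\hbar]])$ such that
\[
T^{-1}\Big(\sum_\alpha dx^\alpha L_\alpha\Big)T=d-\hbar^{-1}\sum_iB_i\,du^i.
\]
\end{proposition}

\begin{proof}
In such a normal form the $B_i$ commute. The $TB_iT^{-1}$ are resolvents reducing to the multiplications by $\partial/\partial u^i$, so proposition \ref{crit}(b) applies.

Conversely, let $b_i$ be as in proposition \ref{crit}(b). On a ball around $x_0$ the vectors $b_ie$ form a basis of $\cO[[\hbar]]^n$. Let $T$ be its matrix. An endomorphism which commutes with the $b_i$ and kills $e$ is zero. Hence $b_ib_j=\sum c_{ij}^kb_k$ with $c_{ij}^k\in\cO[[\hbar]]$. Applying $\ad L_\alpha$ shows that the $c_{ij}^k$ are constant, so the matrices $B_i=T^{-1}b_iT$ are constant.

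Write $\sum dx^\alpha L_\alpha e=\sum\omega^ib_ie$. In the new basis the connection is $d+\sum\omega^iB_i$, and flatness shows that the $\omega^i$ are closed. Thus $\omega^i=-\hbar^{-1}du^i+dw^i$ with $u^i\in\cO$ and $w^i\in\cO[[\hbar]]$. The $u^i$ are coordinates, because $\sum_i\partial_\alpha u^i\,\overline b_ie=\partial_\alpha$. It remains to replace $T$ by $T\exp(-\sum w^iB_i)$.
\end{proof}

In the coordinates $u^i$ the multiplication has constant structure constants. So these manifolds belong to the class considered in \cite{D}, remark 3.8.

\begin{proposition}\label{three}
If $m\leq3$, then nondegenerate extensions exist at all points of a dense open subset of $\cU$.
\end{proposition}

\begin{proof}
We work on a good domain $U$, which we shrink freely. It suffices to find, in each local block of rank $k$, an integral resolvent $b$ whose reduction is a single nilpotent Jordan block at some point. Indeed, the elements $1,b,\dots,b^{k-1}$ of all blocks then satisfy the condition of proposition \ref{crit}(b) outside a hypersurface.

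For $k=1$ there is nothing to prove. For $k=2$ the resolvents of the block form a space of dimension at least $2$, by the proof of proposition \ref{torus}. By lemma \ref{res} there is an integral traceless one with nonzero reduction. This reduction is a traceless element of a local algebra, so it is nilpotent.

Let $k=3$. A local Frobenius algebra of dimension $3$ is isomorphic to $\C[\epsilon]/(\epsilon^3)$. Let $M\subset\cO(U)[[\hbar]]^n$ be the block and let $D_\alpha$ be its operators. Subtracting $\hbar^{-1}$ times a closed scalar form, we may assume that the reductions of the $\hbar D_\alpha$ are nilpotent. They then span the maximal ideal. Choose a constant combination $D=\sum\xi^\alpha D_\alpha$ and $v\in M$ such that $v$, $\hbar Dv$, $\hbar^2D^2v$ is a basis of $M$.

Since $(\hbar D)^3v\in\hbar M$, in lemma \ref{cyc} we have $\ord a_j\leq j-1$. So $s\in\{0,\frac13,\frac12,\frac23\}$. Put $N=6$, $\kappa=1-s$ and $w_j=(\hbar^sD)^jv$ for $j=0,1,2$. Then $\hbar^{\kappa j}w_j$ is the chosen basis of $M$. Let $M'$ be the $\cO(U)[[z]]$-span of the $w_j$, and let $\Gamma$ be the operator induced by $\hbar^sD$ on $M'/zM'$.

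The pairing $(a,a')=\eta(a(z),a'(e^{\pi i/N}z))$ satisfies $\partial_\alpha(a,a')=(D_\alpha a,a')+(a,D_\alpha a')$. The scalar subtracted above does not affect this, being odd in $\hbar$. Let $Q=(Q_{ij})$ be the leading coefficient of the Gram matrix of the $w_j$, regarded as a form on $M'/zM'$. Then
\begin{equation}\label{inv}
Q(\Gamma a,a')+e^{-\pi is}Q(a,\Gamma a')=
\begin{cases}0,&s>0,\\ \partial_\xi Q(a,a'),&s=0.\end{cases}
\end{equation}
If the first row of $Q$ vanished, (\ref{inv}) would give $Q=0$. Moreover $\ord(w_0,w_j)\leq\kappa j$, with equality for $j=2$ because $\eta(\overline v,\epsilon^2\overline v)\neq0$. Hence the Gram matrix has order $2\kappa$, and $Q_{00}=Q_{01}=0\neq Q_{02}$. Now (\ref{inv}) gives $Q_{10}=0$, $Q_{11}=-e^{-\pi is}Q_{02}$ and $Q_{20}=-e^{-\pi is}Q_{11}$. So $Q$ is nondegenerate.

We claim that some endomorphism $\beta$ of $M'$ commutes with all $D_\alpha$ and satisfies, in the basis $w_j$,
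\begin{equation}\label{beta}
\overline\beta_{20}=0,\qquad\overline\beta_{10}=\overline\beta_{21}\not\equiv0.
\end{equation}

Suppose first that $s>0$. Then $\Gamma$ is not nilpotent, and by (\ref{inv}) its spectrum is stable under multiplication by $-e^{-\pi is}$. For $s=\frac13,\frac12,\frac23$ this root of unity has order $3,4,6$ respectively. Therefore $s=\frac13$, and the eigenvalues of $\Gamma$ are $c,\zeta c,\zeta^2c$ with $c\neq0$ and $\zeta=e^{2\pi i/3}$. By lemma \ref{split}, all $D_\alpha$ are diagonal in some basis of $M'$. In this basis take $\beta=\diag(1,\zeta,\zeta^2)$. Then $\overline\beta=c^{-1}\Gamma$, which gives (\ref{beta}).

Suppose now that $s=0$. The reduction of $\hbar D_\alpha$ lies in the maximal ideal, so $D_\alpha v\in M'$. As $D_\alpha$ commutes with $D$, it preserves $M'$. Thus $M'$ has a flat basis. The form $Q$ is flat, and it is symmetric because $2\kappa=2$ is even. Since $Q_{01}=0$, we can choose a flat $\beta$ whose reduction at one point is $Q$-skew and maps $w_0$ to $w_1$. Then $\overline\beta$ is $Q$-skew everywhere. Skewness on the pairs $(w_0,w_0)$ and $(w_1,w_0)$ gives (\ref{beta}).

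In the basis $\hbar^{\kappa j}w_j$ of $M$, the entries of $\hbar^\kappa\beta$ are $\hbar^{\kappa(1+j-i)}\beta_{ij}$. Let $b$ be the resolvent obtained by keeping the integer powers of $\hbar$. By (\ref{beta}) the entry $(2,0)$ has order less than $1$, so $b$ is integral. Its reduction is strictly lower triangular with nonzero subdiagonal entries, as required.
\end{proof}

\subsection{The quintic.}

The even quantum cohomology of the quintic threefold has a flat basis $\partial_0=e,\partial_1,\partial_2,\partial_3$. Apart from products with $e$, the nonzero products are
\[
\partial_1\circ\partial_1=Y(\tau)\,\partial_2,\qquad\partial_1\circ\partial_2=\partial_3,\qquad\tau=x^1.
\]
Here $Y=5+2875e^\tau+\cdots$ is a power series in $e^\tau$. It converges in a left half-plane by the mirror theorem \cite{Gi}. The algebra is local, so $m=4$.

\begin{proposition}
This Frobenius manifold has no nondegenerate extension at any point.
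\end{proposition}

\begin{proof}
Suppose that one exists. By proposition \ref{crit}(b) there is a local integral resolvent $b=(b_{ij})_{0\leq i,j\leq3}$ with $\overline b_{32}\neq0$ at the given point. Restrict it to the line through this point in the direction $\tau$. The matrix with entries $\hbar^{i-j}b_{ij}$ commutes with $\partial_\tau-C_1$, and so does its coefficient $\beta$ at $\hbar^1$. We have $\beta_{30}=\beta_{31}=0$ and $\beta_{32}=\overline b_{32}$.

The equation $y'=C_1y$ reads $y_0'=0$, $y_1'=y_0$, $y_2'=Yy_1$, $y_3'=y_2$. The last components of its solutions form the space
\[
V=\{y:\ y''\in\C Y+\C\tau Y\}.
\]
Since $\beta$ acts on solutions, the operator $\beta_{32}\partial_\tau+\beta_{33}$ preserves $V$.

An operator $D=v\partial_\tau+w$ preserving $V$ is determined by $w=D1\in V$ and $v+\tau w=D\tau\in V$. In particular it extends to the half-plane. Let $\mathfrak g\subset End(V)$ be the space of such operators with zero trace. Subtracting a constant from the operator found above shows that $\mathfrak g\neq0$.

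The shift $\tau\mapsto\tau+2\pi i$ acts unipotently on $V$, hence on $\mathfrak g$. So $\mathfrak g$ contains some $D\neq0$ with periodic coefficients. If $y\in V$ is periodic, then $y''$ is a constant multiple of $Y$ with zero constant term, so $y$ is constant. Therefore $w$ is constant, and then so is $v=D\tau-w\tau$. Since $D$ is nonzero and traceless, $v\neq0$.

Thus $\partial_\tau$ preserves $V$, which gives $Y'\in\C Y+\C\tau Y$. By periodicity $Y'=aY$, and comparing constant terms gives $a=0$. This contradicts $2875\neq0$.
\end{proof}

So the bound $m\leq3$ in proposition \ref{three} is sharp.

\section{Concluding remarks.}

Our extensions are formal in the higher times, and we make no claim about their convergence. We have also treated only the purely even case.

When some of the $\lambda_i$ coincide, the algebra $R(U)$ is not commutative. The algebra and its flows are canonical, but a commuting hierarchy then depends on the choice of $\fa$.

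One condition between completeness and nondegeneracy remains open. For the extension of corollary \ref{main}, the differential of $t\mapsto\cL(x,t)$ at $t=0$ has a finite-dimensional kernel at every $x$. Indeed, the elements of $\fa$ which are integral at $x$ form a lattice containing the lattice $\fa\cap E(U)$. We do not know whether, at a generic point, one can always make this kernel vanish by using the additional flows of order at most $2m-1$.

\end{document}
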